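\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{question}[theorem]{\bf Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}

\title{The fields over which a simplicial sphere is anisotropic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simplicial sphere of dimension $d-1$ with $m$ vertices. Call $D$
anisotropic over a field $k$ if, in some Artinian reduction of $k[D]$ formed
over $k$ itself, no nonzero homogeneous element of degree at most $d/2$ squares
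to zero. Papadakis and Petrotou established this for rational function fields of
characteristic $2$ in $dm$ variables, and the number of variables was later
lowered to $m$. We prove that, for $d$ even and any field $k$ of characteristic
$2$, the sphere is anisotropic over $k$ if and only if $[k:k^2]\geq h_{d/2}(D)$.
Thus $\lceil \log_2 h_{d/2}(D)\rceil$ variables suffice, in characteristic $2$ and
also in characteristic $0$, and over an algebraically closed base fewer do not.
There is a similar criterion for $q$-th powers, for every prime power $q$. For
arbitrary $d$, we show that anisotropy in degrees at most $(d+1)/4$ needs no
variables at all, and that $d/3$ is the exact bound on the degrees in which a
number of variables independent of $m$ is enough.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This work starts from the anisotropy theorem of Papadakis and Petrotou
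\cite[Theorem~3.3]{PP}, which gave a second proof, after Adiprasito's \cite{A},
of the g-conjecture for simplicial spheres. Let $D$ be a simplicial sphere of
dimension $d-1$ with $m$ vertices. Adjoin $dm$ variables to a field of
characteristic $2$, and use them as the coefficients of a linear system of
parameters of the Stanley-Reisner ring of $D$. The theorem asserts that, in the
resulting Artinian ring $A$, we have $u^2\neq 0$ for every nonzero $u\in A_i$
with $2i\leq d$.

The theorem has since been extended in several ways. Adiprasito, Papadakis and
Petrotou \cite{APP} treated pseudomanifolds and cycles. Karu and Xiao \cite{KX}
showed that $\ell^{d-2i}u^2\neq0$ for a suitable linear form $\ell$, and passed
to characteristic $0$. Karu, Larson and Stapledon \cite[Theorem~1.4]{KLS} proved
that $\ell^{d-pi}u^p\neq 0$ in characteristic $p$. Algebraic and topological
explanations of the underlying identities are given in \cite{AKOPP} and
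\cite{AH}. The question of how special the parameters may be was raised in
\cite{APP}. The best answer known to us is due to Adiprasito, Hou, Kiyohara,
Koizumi and Stephenson \cite{AHKKS}, who place the vertices at independent
generic points of the moment curve, and so use $m$ variables.

We ask what the field really has to provide. In characteristic $2$ squaring is
additive, so for even $d$ anisotropy forces $[k:k^2]\geq\dim_k A_{d/2}=h_{d/2}$.
In Corollary~\ref{cor!exact} we show that this is the only obstruction, for every
sphere and every field of characteristic $2$. The corollary is a case of
Theorem~\ref{thm!exact}, which determines, for each power $q$ of a prime $p$, the
fields of characteristic $p$ over which the form $\ell^{d-qi}u^q$ can be made
anisotropic.

Below the middle degree much less is needed. In Theorem~\ref{thm!absolute} we
prove that for $4i\leq d+1$ anisotropy in degree $i$ holds over every infinite
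field of characteristic $2$, and survives all field extensions. In
Theorem~\ref{thm!third} we find, for every $d$ and $i$, the value of $[k:k^2]$
required by the worst sphere with $m$ vertices, up to a factor depending only on
$d$. It is bounded if $3i\leq d$, and of order $m^{3i-d}$ otherwise.
Theorem~\ref{thm!functionfields} turns these results into bounds on the number of
variables, valid in characteristic $0$ too. We do not know whether perfect fields
suffice when $3i\leq d\leq 4i-2$; see Section~\ref{sec!question}.

The proofs go as follows. In Section~\ref{sec!moment} we put the vertices on the
moment curve and identify $A_i$ with the space of chains killed by $i+1$
contraction operators. This is a form of Lee's description of $A$ by stresses
\cite{Lee}. For graphs it corresponds to the theorem of Crespo Ruiz and Santos
\cite{CS} that, on the moment curve, rigidity agrees with Kalai's
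hyperconnectivity \cite{Ka}. In this model both the Frobenius map and
multiplication by $\ell$ are given by products of contractions. A low degree
element killed by Frobenius then produces an element killed by $\ell$, which
proves Theorem~\ref{thm!absolute}. Theorem~\ref{thm!exact} needs in addition a
sharp specialization result, Proposition~\ref{prop!specialization}. For
Theorem~\ref{thm!third} we expand $u^2$ in a basis of $k$ over $k^2$ and recognize
a power of the Lefschetz operator among the coefficients.

\section{Notation} \label{sec!notation}

Throughout, $D$ is a simplicial sphere of dimension $d-1\geq1$ on the vertex set
$\{1,\dots,m\}$, with $h$-vector $(h_0,\dots,h_d)$. For a field $k$, its
Stanley-Reisner ring is $k[D]=k[x_1,\dots,x_m]/I_D$, and
$x_\sigma=\prod_{v\in\sigma}x_v$. If $k$ has characteristic $p>0$ and $q$ is a
power of $p$, then $k^q$ is the subfield of $q$-th powers. The degree $[k:k^q]$
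may be infinite.

An \emph{Artinian reduction} of $k[D]$ is a finite dimensional quotient $A$ of
$k[D]$ by $d$ linear forms with coefficients in $k$. No extension of $k$ is
allowed.

\begin{remark} \label{rem!standard}
We rely on the following standard facts, see \cite[Chapter~5]{BH} and
\cite[Lemma~III.2.4]{St}. A sequence of $d$ linear forms defines an Artinian
reduction $A$ exactly when, for each facet, the corresponding $d\times d$ minor of
the coefficient matrix is nonzero. In that case $A_j$ has dimension $h_j$ and is
spanned by the $x_\sigma$ with $\sigma\in D$ and $|\sigma|=j$. Moreover $h_d=1$,
and the multiplication $A_j\times A_{d-j}\to A_d$ is a perfect pairing.
\end{remark}

\begin{definition}
An Artinian reduction $A$ is \emph{anisotropic in degree $i$} if $u^2\neq0$ for
every nonzero $u\in A_i$. The sphere $D$ is \emph{anisotropic over $k$ in degree
$i$} if $k[D]$ has such a reduction. For $i=\lfloor d/2\rfloor$ we omit the degree.
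\end{definition}

By the perfect pairing, a nonzero element of degree less than $i$ has a nonzero
multiple of degree $i$. So anisotropy in degree $i$ implies anisotropy in all
smaller degrees.

\subsection{The moment curve}

Let $t=(t_1,\dots,t_m)$ be a vector of distinct elements of $k$. For $l\geq0$ we put
\[
  \theta_l=\sum_{v=1}^m t_v^l\,x_v,\qquad
  A(t)=k[D]/(\theta_0,\dots,\theta_{d-1}).
\]
The relevant minors are Vandermonde determinants, so $A(t)$ is an Artinian
reduction. Once a prime $p$ is fixed, $T=(T_1,\dots,T_m)$ denotes a vector of
variables, $K=\FF_p(T)$, and $A(T)$ is taken over $K$. We write
$\Delta=\prod_{v<w}(T_w-T_v)$.

\section{Statement of the main theorems} \label{sec!statement}

Our first theorem is an exact criterion. It is proved in
Subsection~\ref{subs!exact}.

\begin{theorem} \label{thm!exact}
Let $k$ be any field of characteristic $p>0$, let $q>1$ be a power of $p$, and let
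$i\geq1$ satisfy $qi\leq d$. The following are equivalent.

i) There are an Artinian reduction $A$ of $k[D]$ and $\ell\in A_1$ such that
$\ell^{d-qi}u^q\neq0$ for every nonzero $u\in A_i$.

ii) $[k:k^q]\geq h_i$.
\end{theorem}

The case $q=2$, $i=\lfloor d/2\rfloor$ gives the following.

\begin{corollary} \label{cor!exact}
Let $k$ be a field of characteristic $2$. If $[k:k^2]\geq h_{\lfloor d/2\rfloor}$,
then $D$ is anisotropic over $k$. For even $d$ the converse holds as well.
\end{corollary}

The next theorem allows perfect, and even algebraically closed, fields. It is
proved in Subsection~\ref{subs!absolute}.

\begin{theorem} \label{thm!absolute}
For each prime $p$ there is a nonzero multiple $G\in\FF_p[T]$ of $\Delta$ with the
following property. If $k$ is a field of characteristic $p$, the vector $t\in k^m$
satisfies $G(t)\neq0$, and $p^2i\leq d+p-1$, then $u^p\neq0$ for every nonzero
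$u\in A(t)_i$.

In particular, for $4i\leq d+1$ the sphere $D$ is anisotropic in degree $i$ over
every infinite field, and every large enough finite field, of characteristic $2$.
\end{theorem}

The third theorem covers all degrees and both parities of $d$. It is proved in
Subsection~\ref{subs!third}.

\begin{theorem} \label{thm!third}
Let $k$ be a field of characteristic $2$, let $1\leq i\leq d/2$, and put
$c=\max\{0,3i-d\}$.

i) If $[k:k^2]\geq 2^i m^c$, then $D$ is anisotropic over $k$ in degree $i$.

ii) If $D$ is anisotropic over $k$ in degree $i$, then $[k:k^2]\geq h_i/h_{2i}$.
When $c>0$ and $D$ is the boundary of a cyclic polytope, we have
$h_i/h_{2i}\geq((m-d)/i)^c$.
\end{theorem}

Finally we count variables. The proof is in Subsection~\ref{subs!functionfields}.

\begin{theorem} \label{thm!functionfields}
Let $k=k_1(\zeta_1,\dots,\zeta_r)$ be a rational function field in $r\geq0$
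variables over a field $k_1$.

i) Let $q>1$ be a power of a prime $p$, let $1\leq i\leq d/q$, and let $k_1$ have
characteristic $0$ or $p$. If $q^r\geq h_i$, then statement i) of
Theorem~\ref{thm!exact} holds over $k$. If $k_1$ is algebraically closed, the
converse is true.

ii) Let $k_1$ have characteristic $0$ or $2$. Then Part i) of
Theorem~\ref{thm!third} holds with $2^r$ in place of $[k:k^2]$. If $k_1$ is
algebraically closed, so does Part ii).

iii) If $4i\leq d+1$, then $\QQ[D]$ has an Artinian reduction which is anisotropic
in degree $i$ after every extension of the field $\QQ$.
\end{theorem}

\begin{example}
Let $D$ be a $3$-sphere with $1000$ vertices, any two of which span an edge. Then
$h_2=496506$ lies between $2^{18}$ and $2^{19}$. The construction of \cite{PP} uses
$4000$ variables and that of \cite{AHKKS} uses $1000$. Over $\FF_2$, and over
$\mathbb{C}$, the least possible number is $19$.
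\end{example}

\section{The Artinian reduction on the moment curve} \label{sec!moment}

In this section $k$ is any field, $t\in k^m$ has distinct entries, $A=A(t)$, and
$\ell\in A_1$ is the class of $\theta_d$.

Let $C_j$ be the space of oriented $k$-chains on the faces of $D$ with $j$
vertices. We view $y\in C_j$ as an alternating function of $j$ vertices, which is
zero unless they are distinct and form a face. Thus $C_0=k$ and $C_{-1}=0$. For
$l\geq0$ we define the \emph{contraction operator} $\partial_l:C_j\to C_{j-1}$ by
\[
   (\partial_l y)(\rho)=\sum_{v=1}^m t_v^l\,y(\rho,v).
\]
These operators anticommute and have square zero, and $\partial_0$ is the
simplicial boundary up to sign. For a set $B=\{b_1<\dots<b_n\}$ put
$\partial_B=\partial_{b_1}\cdots\partial_{b_n}$. Then
\begin{equation} \label{eqn!contraction}
   (\partial_B y)(\rho)=\sum_{\sigma}V_B(\sigma)\,y(\rho,\sigma),\qquad
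   V_B(\sigma)=\det\,(t_v^b)_{v\in\sigma,\;b\in B},
\end{equation}
where $\sigma$ runs over the increasing sequences of $n$ vertices. For
$B=\{0,\dots,n-1\}$ we write $V(\sigma)$ for the Vandermonde determinant
$V_B(\sigma)$.

Fix a fundamental cycle $\mu\in C_d$. Its values on ordered facets are $\pm1$, and
$\partial_0\mu=0$. For a facet $F$, let $X_F\in k^m$ be the point whose $v$-th
coordinate is $\prod_{w\in F\setminus\{v\}}(t_v-t_w)^{-1}$ for $v\in F$, and $0$
otherwise. Evaluation at $X_F$ is a $k$-algebra homomorphism $k[D]\to k$. By
Lagrange interpolation,
\begin{equation} \label{eqn!lagrange}
   \theta_0(X_F)=\dots=\theta_{d-2}(X_F)=0,\qquad \theta_{d-1}(X_F)=1.
\end{equation}
For $f\in k[D]$ we define $U(f)\in C_d$ and $\Psi(f)\in k$ by
\begin{equation} \label{eqn!psi}
   U(f)(F)=f(X_F)\,\mu(F),\qquad \Psi(f)=\sum_F V(F)\,\mu(F)\,f(X_F),
\end{equation}
with one term for each facet. The second expression is the formula of Lee
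\cite{Lee} and Brion \cite{Br} for the degree map, specialized to the moment
curve; see also \cite{KX,PP}. For $f\in k[D]_i$ with $0\leq i\leq d$ we set
\[
   z(f)=\partial_0\partial_1\cdots\partial_{i-1}\,U(f)\in C_{d-i}.
\]

\begin{proposition} \label{prop!psi}
The map $\Psi$ induces an isomorphism $A_d\to k$. For $f\in k[D]_i$ and an ordered
face $\sigma$ with $d-i$ vertices,
\begin{equation} \label{eqn!zandpsi}
    z(f)(\sigma)=\pm V(\sigma)\,\Psi(fx_\sigma),
\end{equation}
with a sign depending only on $d$ and $i$. In particular, $z(f)$ depends only on
the class of $f$ in $A_i$.
\end{proposition}

\begin{proof}
Let $F=(\sigma,\tau)$ be an ordered facet with $|\sigma|=j$, and put
$R=\prod_{v\in\sigma,\,w\in\tau}(t_w-t_v)$. Then $V(F)=V(\sigma)V(\tau)R$ and
$x_\sigma(X_F)^{-1}=\pm V(\sigma)^2R$, with a sign depending only on $d$ and $j$.
Summing over $\tau$ and using~(\ref{eqn!contraction}), we obtain
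\begin{equation} \label{eqn!general}
   V(\sigma)\,\Psi(fx_\sigma)=\pm(\partial_0\cdots\partial_{d-j-1}U(f))(\sigma)
\end{equation}
for every $f\in k[D]$. This contains~(\ref{eqn!zandpsi}).

Take $f=1$ in~(\ref{eqn!general}). Since $\partial_0\mu=0$, we get
$\Psi(x_\sigma)=0$ for $|\sigma|<d$, whereas $\Psi(x_F)\neq0$ for a facet $F$.
By~(\ref{eqn!lagrange}), for $l<d$ the value $\Psi(\theta_lg)$ is either $0$ or
$\Psi(g)$. Now $k[D]_j$ is spanned by the $x_\sigma$ and such products
$\theta_lg$. So, by induction on $j$, the map $\Psi$ vanishes on $k[D]_j$ for
$j<d$. It follows that $\Psi$ vanishes on the degree $d$ part of
$(\theta_0,\dots,\theta_{d-1})$, and induces a nonzero functional on the line $A_d$.
\end{proof}

\begin{proposition} \label{prop!model}
For $0\leq i\leq d$, the map $z$ is an isomorphism
\[
    A_i\longrightarrow\{y\in C_{d-i}\;:\;\partial_0y=\partial_1y=\dots=\partial_iy=0\}.
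\]
If $i<d$ and $u\in A_i$, then $z(\ell u)=\pm\partial_{i+1}z(u)$.
\end{proposition}

\begin{proof}
For $i=d$ we have $z=\Psi$. Let $j=d-i\geq1$. The rule
$\varphi_y(x_\sigma)=y(\sigma)/V(\sigma)$ identifies the chains $y\in C_j$ with the
linear functionals $\varphi_y$ on the span of the square-free monomials in $k[D]_j$.

For an ordered face $\rho$ with $j-1$ vertices put
\[
   E_\rho(Y)=\prod_{w\in\rho}(Y-t_w),\qquad
   \theta_{\rho,l}=\sum_{v}t_v^l\,E_\rho(t_v)\,x_v.
\]
The span of $\theta_0,\dots,\theta_{d-1}$ consists of the forms $\sum_v g(t_v)x_v$
with $g$ a polynomial of degree less than $d$. Hence
$\theta_{\rho,0},\dots,\theta_{\rho,i}$ span those forms in it which involve no
vertex of $\rho$, and the class of $\theta_{\rho,i+1}$ in $A$ is $\ell$. From
$V(\rho,v)=V(\rho)E_\rho(t_v)$ we get
\begin{equation} \label{eqn!relations}
    V(\rho)\,\varphi_y(x_\rho\theta_{\rho,l})=(\partial_ly)(\rho).
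\end{equation}
By Proposition~\ref{prop!presentation}, therefore, $\varphi_y$ descends to $A_j$ if
and only if $\partial_0y=\dots=\partial_iy=0$. Each functional on $A_j$ is
$w\mapsto\Psi(uw)$ for a unique $u\in A_i$, and by~(\ref{eqn!zandpsi}) this
functional is $\pm\varphi_{z(u)}$. This proves the first claim. The second follows
from~(\ref{eqn!zandpsi}) and~(\ref{eqn!relations}) with $l=i+1$.
\end{proof}

Suppose now that $k$ has characteristic $p>0$. For a chain $y$, let $y^{[p]}$ be
the chain whose values are the $p$-th powers of those of $y$. Then
\begin{equation} \label{eqn!twist}
    (\partial_ly)^{[p]}=\partial_{pl}\,y^{[p]}.
\end{equation}
We write $B(n)$ for the set of integers in $\{1,\dots,n\}$ not divisible by $p$.

\begin{proposition} \label{prop!frobenius}
If $pi\leq d$ and $u\in A_i$, then $z(u^p)=\pm\partial_{B(pi)}\,z(u)^{[p]}$. For
$p=2$ this reads
\[
    z(u^2)=\partial_1\partial_3\cdots\partial_{2i-1}\,z(u)^{[2]}.
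\]
\end{proposition}

\begin{proof}
Let $f$ represent $u$. Evaluation is multiplicative and $\mu$ has values in
$\FF_p$, so $U(f^p)=U(f)^{[p]}$. Using~(\ref{eqn!twist}), we get
\[
   z(u^p)=\partial_0\partial_1\cdots\partial_{pi-1}\,U(f)^{[p]},\qquad
   z(u)^{[p]}=\partial_0\partial_p\cdots\partial_{p(i-1)}\,U(f)^{[p]}.
\]
The indices which occur in the first product but not in the second form $B(pi)$.
\end{proof}

Proposition~\ref{prop!frobenius} plays for us the role that the differential and
Parseval--Rayleigh identities play in \cite{AKOPP,KLS,KX,PP}.

\section{Using the contraction operators to establish anisotropy} \label{sec!using}

We fix a prime $p$ and begin with the generic point $t=T$. The following
proposition is a variant of \cite[Theorem~1.4]{KLS} and of the main theorem of
\cite{AHKKS}. We need it for the particular form $\ell=\theta_d$, so we give a proof.

\begin{proposition} \label{prop!generic}
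Let $u\in A(T)_i$ be nonzero.

i) If $pi<d$, then $\ell u\neq0$.

ii) If $pi\leq d$, then $\ell^{d-pi}u^p\neq0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation} \label{eqn!nonzero}
    \partial_B\,y^{[p]}\neq0
\end{equation}
whenever $0\neq y\in C_j$ and $B$ consists of at most $j$ positive integers prime
to $p$. For a set $\sigma$ of vertices, let $K_\sigma$ be the $K^p$-span of the
monomials in which the exponent of $T_v$ is prime to $p$ exactly for $v\in\sigma$.
Then $K$ is the direct sum of the $K_\sigma$, and $V_B(\sigma)$ is a nonzero
element of $K_\sigma$. Choose $j-|B|$ vertices $\rho$ of a face on which $y$ is
nonzero. The terms of $\sum_\sigma V_B(\sigma)y(\rho,\sigma)^p$ lie in different
summands and are not all zero. This gives~(\ref{eqn!nonzero}).

If $pi<d$, Propositions~\ref{prop!model} and~\ref{prop!frobenius} give
$z(\ell u^p)=\pm\partial_{B(pi+1)}z(u)^{[p]}$. Here
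$|B(pi+1)|=pi+1-i\leq d-i$, so $\ell u^p\neq0$ by~(\ref{eqn!nonzero}). Part i) follows.

For Part ii) put $n=\lfloor d/p\rfloor$. The same propositions
and~(\ref{eqn!twist}) give
\begin{align*}
   z(\ell^{d-pi}u^p)&=\pm\partial_{pi+1}\cdots\partial_d\,\partial_{B(pi)}\,z(u)^{[p]}\\
    &=\pm\partial_{B(d)}\big(\partial_{i+1}\cdots\partial_n\,z(u)\big)^{[p]}
     =\pm\partial_{B(d)}\,z(\ell^{n-i}u)^{[p]}.
\end{align*}
By Part i), $z(\ell^{n-i}u)$ is a nonzero element of $C_{d-n}$. As $|B(d)|=d-n$, we
conclude by~(\ref{eqn!nonzero}).
\end{proof}

\subsection{The proof of Theorem~\ref{thm!absolute}} \label{subs!absolute}

For $j\geq0$ with $pj<d$, consider the linear map
\begin{equation} \label{eqn!injective}
    C_{d-j}\longrightarrow (C_{d-j-1})^{j+2},\qquad
    w\longmapsto(\partial_0w,\dots,\partial_{j+1}w).
\end{equation}
Its matrix has entries which are polynomials in $t$ over $\FF_p$. By
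Proposition~\ref{prop!model}, its kernel is isomorphic to that of
$\ell:A(t)_j\to A(t)_{j+1}$. By Proposition~\ref{prop!generic}, it is injective for
$t=T$. Choose a nonzero maximal minor for each $j$, and let $G$ be the product of
$\Delta$ and these minors. If $G(t)\neq0$, all the maps~(\ref{eqn!injective}) are
injective over $k$.

We may take $i\geq1$. Note that $pi\leq p^2i-p+1\leq d$. Suppose that
$u\in A(t)_i$ is nonzero and $u^p=0$, and put $y=z(u)^{[p]}\neq0$.
By~(\ref{eqn!twist}) and Propositions~\ref{prop!model} and~\ref{prop!frobenius},
\[
    \partial_0y=\partial_py=\dots=\partial_{pi}y=0,\qquad \partial_{B(pi)}y=0.
\]
Choose $B\subset B(pi)$ maximal under inclusion such that $w=\partial_By\neq0$.
Then $B\neq B(pi)$, so $w\in C_{d-j}$ with $j=i+|B|\leq pi-1$.

We have $\partial_lw=0$ for all $0\leq l\leq pi$. For $l$ divisible by $p$ this
holds because $\partial_ly=0$, for $l\in B$ because $\partial_l^2=0$, and for the
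other $l$ by the maximality of $B$. Since $j+1\leq pi$ and $pj\leq p^2i-p<d$, the
chain $w$ lies in the kernel of one of the maps~(\ref{eqn!injective}). This is a
contradiction.

The last sentence of the theorem follows, because $G$ does not vanish on all of
$k^m$ when $|k|>\deg G$. \qed

\subsection{The proof of Theorem~\ref{thm!exact}} \label{subs!exact}

Put $h=h_i$. For elements $M_1,\dots,M_h$ of degree $i$ of an Artinian reduction,
and $\lambda_1,\dots,\lambda_h\in k$,
\begin{equation} \label{eqn!additive}
   \ell^{d-qi}\Big(\sum_a\lambda_aM_a\Big)^q=\sum_a\lambda_a^q\,\ell^{d-qi}M_a^q.
\end{equation}
If i) holds and the $M_a$ form a basis of $A_i$, then the $h$ elements
$\ell^{d-qi}M_a^q$ of $A_d\cong k$ are linearly independent over $k^q$. So i)
implies ii).

Assume ii). If $k$ is finite, then $h_i\leq1$. Proposition~\ref{prop!generic} gives
$m-d=h_1\leq h_i$, so $D$ is the boundary of a simplex. Setting all variables equal
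gives $A=k[x]/(x^{d+1})$, and $\ell=x$ works.

Let $k$ be infinite. Choose monomials $M_1,\dots,M_h$ forming a basis of $A(T)_i$,
and put
\[
    g_a=\Psi(\ell^{d-qi}M_a^q)\in K .
\]
We claim that $g_1,\dots,g_h$ are linearly independent over $K^p$. Suppose
$\sum_a\lambda_a^pg_a=0$ with $\lambda_a\in K$. The element
$w=\sum_a\lambda_aM_a^{q/p}$ has degree $qi/p$ and satisfies $\ell^{d-qi}w^p=0$.
Hence $w=0$, by Proposition~\ref{prop!generic}. For $q=p$ this proves the claim.
For $q>p$, pass to an algebraic closure $\overline K$, where $w=u^{q/p}$ with
$u=\sum_a\lambda_a^{p/q}M_a$. Since $G(T)\neq0$ and $qi\leq d$,
Theorem~\ref{thm!absolute} applies over $\overline K$ in each of the degrees
$i,pi,\dots,qi/p^2$. It gives $u=0$, so all $\lambda_a$ vanish.

By~(\ref{eqn!psi}), the $\Delta^Ng_a$ are polynomials for large $N$. Apply
Proposition~\ref{prop!specialization} to them, with $k_0=k^q$. We get $t\in k^m$
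with distinct entries such that $g_1(t),\dots,g_h(t)$ are linearly independent over
$k^q$. Formula~(\ref{eqn!psi}) commutes with the substitution $T=t$. Hence, in
$A(t)$, the map $\Psi$ sends the element~(\ref{eqn!additive}) to
$\sum_a\lambda_a^qg_a(t)$, which is nonzero unless all $\lambda_a$ vanish. In
particular the $M_a$ are linearly independent in $A(t)_i$. They therefore form a
basis, and i) holds. \qed

\section{Anisotropy in the intermediate degrees} \label{sec!intermediate}

In this section $p=2$, so signs and orderings play no role. We fix $i$ with
$1\leq i\leq d/2$, and put
\[
    c=\max\{0,3i-d\},\qquad e=i-c=\min\{i,d-2i\}.
\]
Let $s=(s_1,\dots,s_m)$ be a vector and $\gamma=(\gamma_{a,v})$ an $e\times m$
matrix over a field of characteristic $2$. Write $W(\sigma)$ for the Vandermonde
determinant of $(s_v)_{v\in\sigma}$, and $\Gamma(\tau)$ for the $e\times e$ minor
of $\gamma$ with column set $\tau$. Empty determinants equal $1$. We consider the
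following linear equations for a chain $y\in C_{d-i}$:
\begin{align}
   \sum_v s_v^l\,y(\rho,v)&=0
      &&\text{for }\;|\rho|=d-i-1,\;\;0\leq l\leq i, \label{eqn!systemA}\\
   \sum_{|\tau|=e}W(\pi\cup\tau)\,\Gamma(\tau)\,y(\rho,\pi,\tau)&=0
      &&\text{for }\;|\rho|=d-2i,\;\;|\pi|=c. \label{eqn!systemB}
\end{align}

\begin{proposition} \label{prop!system}
There is a nonzero polynomial $H$ over $\FF_2$ such that, whenever
$H(s,\gamma)\neq0$, the only solution of~(\ref{eqn!systemA})
and~(\ref{eqn!systemB}) is $y=0$.
\end{proposition}

\begin{proof}
The coefficients of the equations are polynomials in $(s,\gamma)$. So it suffices
to find one pair $(s,\gamma)$, over some field, for which $y=0$ is the only
solution; a suitable maximal minor then serves as $H$. We work over $K$ and take
\[
     s_v=T_v,\qquad \gamma_{a,v}=T_v^{2a}\quad(1\leq a\leq e).
\]
Let $y$ be a solution, and let $\partial_l$ be the operators attached to $T$.
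By~(\ref{eqn!systemA}) and Proposition~\ref{prop!model}, $y=z(u)$ for some
$u\in A(T)_i$.

Fix $\pi$. For $\tau=\{v_1,\dots,v_e\}$ disjoint from $\pi$ we have
$W(\pi\cup\tau)\Gamma(\tau)=W(\pi)P(T_{v_1},\dots,T_{v_e})$, where
\[
   P(Y_1,\dots,Y_e)=\det(Y_b^{a-1})\cdot\det(Y_b^{2a})\cdot
        \prod_{b=1}^e\prod_{w\in\pi}(Y_b+T_w)
\]
and $1\leq a,b\leq e$ in both determinants. In characteristic $2$ the second
determinant is symmetric in the $Y_b$. Thus $P$ is a Vandermonde determinant times
a symmetric polynomial, and so
\[
    P=\sum_B\lambda_B\det(Y_b^{l})_{1\leq b\leq e,\;l\in B},\qquad\lambda_B\in K,
\]
where $B$ runs over the sets of $e$ nonnegative integers with sum at most
\[
   \deg P=\binom e2+e(e+1)+ec=(i+1)+(i+2)+\dots+(i+e).
\]
Each such $B$, other than $B_0=\{i+1,\dots,i+e\}$, contains an integer $l\leq i$,
and then $\partial_By=0$. By~(\ref{eqn!contraction}), Equation~(\ref{eqn!systemB})
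becomes
\[
    W(\pi)\,\lambda_{B_0}\,(\partial_{B_0}y)(\rho,\pi)=0.
\]

The scalar $\lambda_{B_0}$ is the coefficient of $\prod_bY_b^{i+b}$ in the top
degree part of $P$. It counts, modulo $2$, the pairs $(\alpha,\beta)$ of
permutations of $\{1,\dots,e\}$ with $\alpha(b)-1+2\beta(b)+c=i+b$ for all $b$,
that is, with
\[
    2\beta(b)=b+(e+1-\alpha(b)).
\]
The vectors $(\beta(b))_b$, $(b)_b$ and $(e+1-\alpha(b))_b$ of $\mathbb{R}^e$ have
the same Euclidean length, and the first is the midpoint of the other two. Hence
all three coincide. There is exactly one such pair, so $\lambda_{B_0}=1$.

Every face with $d-i-e=(d-2i)+c$ vertices has the form $\rho\cup\pi$. Therefore
$z(\ell^eu)=\partial_{B_0}y=0$. Since $e\leq d-2i$, Part ii) of
Proposition~\ref{prop!generic} gives $u=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm!third}} \label{subs!third}

We start with Part i). The field $k$ is imperfect, so $k^2$ is infinite. Put
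$n=\lfloor\log_2m\rfloor+1$ and $r=e+cn$. Then $m<2^n\leq2m$ and
$2^r\leq2^im^c\leq[k:k^2]$. Choosing successively $\zeta_j$ outside
$k^2(\zeta_1,\dots,\zeta_{j-1})$, we find $\zeta_1,\dots,\zeta_r\in k$ whose $2^r$
square-free monomials are linearly independent over $k^2$.

Divide these elements into $i$ groups: the $e$ singletons
$\{\zeta_1\},\dots,\{\zeta_e\}$, and $c$ groups of size $n$. For $1\leq a\leq c$,
let $\eta_{a,1},\dots,\eta_{a,m}$ be distinct square-free monomials, different from
$1$, in the elements of the $a$-th group of size $n$. We take
\[
   t_v=b_v+\sum_{a=1}^e\gamma_{a,v}\,\zeta_a+\sum_{a=1}^c\eta_{a,v},\qquad s_v=t_v^2,
\]
with $b_v,\gamma_{a,v}\in k^2$ chosen as follows. First choose $\gamma$ so that the
polynomial $H(\,\cdot\,,\gamma)$ is nonzero. As $b_v$ varies, $s_v$ runs through an
infinite set. So we can next choose the $b_v$ so that the $s_v$ are distinct and
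$H(s,\gamma)\neq0$.

Let $u\in A(t)_i$ satisfy $u^2=0$. The chain $y=z(u)^{[2]}$ has values in $k^2$, and
it satisfies~(\ref{eqn!systemA}) by Proposition~\ref{prop!model}
and~(\ref{eqn!twist}). We have $V_{B(2i)}(\sigma)=W(\sigma)\prod_{v\in\sigma}t_v$.
Hence Proposition~\ref{prop!frobenius} gives, for $|\rho|=d-2i$,
\begin{equation} \label{eqn!expand}
   \sum_{|\sigma|=i}W(\sigma)\,y(\rho,\sigma)\prod_{v\in\sigma}t_v=0,
   \qquad\text{where }\;W(\sigma)\,y(\rho,\sigma)\in k^2.
\end{equation}

Fix $\pi=\{w_1,\dots,w_c\}$. Expand $\prod_{v\in\sigma}t_v$ over $k^2$ in the
square-free monomials, and consider the coefficient of
\[
    \zeta_1\cdots\zeta_e\;\eta_{1,w_1}\cdots\eta_{c,w_c}.
\]
This monomial involves all $i$ groups. The product has $i$ factors, and each
summand of a factor involves at most one group. So a contributing term uses each
group exactly once, and takes $\eta_{a,w_a}$ from the factor $t_{w_a}$. The
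coefficient is thus zero unless $\pi\subset\sigma$. If $\pi\subset\sigma$, it is the
permanent of the columns $\sigma\setminus\pi$ of $\gamma$, which equals
$\Gamma(\sigma\setminus\pi)$. Taking this coefficient in~(\ref{eqn!expand})
yields~(\ref{eqn!systemB}). By Proposition~\ref{prop!system}, $y=0$, and so $u=0$.

For Part ii), let $A$ be anisotropic in degree $i$. The squares of a basis of $A_i$
are linearly independent over $k^2$, and $A_{2i}$ has dimension $[k:k^2]h_{2i}$ over
$k^2$. This is the first inequality. For a cyclic polytope,
$h_j=\binom{m-d+j-1}{j}$ when $j\leq d/2$, see \cite[Section~5.2]{BH}. If $c>0$, then
$h_{2i}=h_{d-2i}=h_{i-c}$, and
\[
   \frac{h_i}{h_{2i}}=\prod_{j=i-c+1}^{i}\frac{m-d+j-1}{j}\geq\Big(\frac{m-d}{i}\Big)^c .
\]
This completes the proof. \qed

\section{Rational function fields and characteristic $0$}

Anisotropy passes from the residue field of a valuation to the field itself.
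Reduction modulo a prime was used for this purpose in \cite{KX}, and later in
\cite{AHKKS,KLS}. We need the following form of the argument.

\begin{proposition} \label{prop!lifting}
Let $\mathcal{O}$ be a valuation ring with fraction field $k$ and residue field
$\kappa$. Let $f_1,\dots,f_d,\ell$ be linear forms over $\mathcal{O}$, put
$\mathcal{A}=\mathcal{O}[D]/(f_1,\dots,f_d)$, and fix $n\geq0$ and $q\geq1$. Suppose
that $\mathcal{A}\otimes\kappa$ is an Artinian reduction of $\kappa[D]$ in which
$\ell^nu^q\neq0$ for all nonzero $u$ of degree $i$. Then $\mathcal{A}\otimes k$ is an
Artinian reduction of $k[D]$ with the same property.
\end{proposition}

\begin{proof}
The minors belonging to the facets are units, so $\mathcal{A}\otimes k$ is an
Artinian reduction. By Nakayama's Lemma, $\mathcal{A}_j$ is generated by $h_j$
elements. They span the $h_j$-dimensional space $\mathcal{A}_j\otimes k$, so
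$\mathcal{A}_j$ is free. Let $u\in\mathcal{A}_i\otimes k$ be nonzero. After dividing
by a coordinate of least valuation, $u$ lies in $\mathcal{A}_i$ and has nonzero
reduction. Then $\ell^nu^q$ has nonzero reduction. It is thus a nonzero element of a
free $\mathcal{O}$-module, and stays nonzero over $k$.
\end{proof}

\begin{remark}
Corollary~\ref{cor!exact} implies \cite[Theorem~3.3]{PP}. Given $k_1$ of
characteristic $2$, choose an extension $\kappa$ with $[\kappa:\kappa^2]$ large, and
an anisotropic reduction over $\kappa$. The field $\kappa(a_{l,v})$ of rational
functions in $dm$ variables has a valuation ring with residue field $\kappa$, in
which the variables reduce to the coefficients of that reduction. By
Proposition~\ref{prop!lifting}, the generic reduction is anisotropic over
$\kappa(a_{l,v})$, hence over its subfield $k_1(a_{l,v})$.
\end{remark}

\subsection{The proof of Theorem~\ref{thm!functionfields}} \label{subs!functionfields}

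We treat Parts i) and ii) together, with $p=q=2$ in Part ii). If $k_1$ has
characteristic $p$, then $[k:k^q]\geq q^r$, and the sufficient conditions follow from
Theorems~\ref{thm!exact} and~\ref{thm!third}. If $k_1$ has characteristic $0$, extend
the $p$-adic valuation of $\QQ$ to $k_1$, with residue field $\kappa_1$. Its Gauss
extension to $k$ has residue field $\kappa_1(\zeta_1,\dots,\zeta_r)$; see
\cite[Sections~2.2 and~3.1]{EP}. We apply the case of characteristic $p$ to this
residue field, lift the linear forms, and use Proposition~\ref{prop!lifting}.

Let $k_1$ be algebraically closed. By the theorems of Tsen, Lang and Nagata
\cite[Chapter~5]{Pf}, any $N$ forms of degree $q$ over $k$ in more than $Nq^r$
variables have a common nontrivial zero in $k$. The map $u\mapsto\ell^{d-qi}u^q$ is
one form of degree $q$ in $h_i$ variables. The map $u\mapsto u^2$ consists of
$h_{2i}$ quadratic forms in $h_i$ variables. This gives the necessary conditions.

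For Part iii), take a valuation ring of $\overline\QQ$ with residue field
$\overline\FF_2$. Theorem~\ref{thm!absolute} and Proposition~\ref{prop!lifting} give
$t^0\in\overline\QQ{}^m$ such that $A(t^0)$ is anisotropic in degree $i$ over
$\overline\QQ$. Monomial bases of $A(t^0)_i$ and $A(t^0)_{2i}$ remain bases for $t$ in
a Zariski open neighbourhood $\Omega$ of $t^0$, on which the structure constants are
regular functions. The pairs $(t,[u])$ with $u^2=0$ form a closed subset of
$\Omega\times\mathbb{P}^{h_i-1}$. Its image in $\Omega$ is closed and does not contain
$t^0$. As $\QQ^m$ is Zariski dense, some $t\in\Omega\cap\QQ^m$ lies outside the image.
For this $t$ the equations $u^2=0$ have no nonzero solution over $\overline\QQ$. By
the Nullstellensatz they have none over any extension of $\QQ$. \qed

\section{A general proposition about square-free monomials}

The following presentation of $A_j$, used in Proposition~\ref{prop!model}, is known
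from the theory of stresses \cite{Lee}. We give an argument valid over every field.

\begin{proposition} \label{prop!presentation}
Let $A=k[D]/(\Theta)$ be an Artinian reduction, where $\Theta$ is the span of the $d$
linear forms, and let $1\leq j\leq d$. A linear combination $f$ of square-free
monomials of $k[D]_j$ is zero in $A$ if and only if it is a sum of elements
$x_\rho\theta$, where $\rho$ is a face with $j-1$ vertices and $\theta\in\Theta$
involves no vertex of $\rho$.
\end{proposition}

\begin{proof}
Such sums clearly vanish in $A$. Conversely, let $f$ be the image of
$g\in k[D]_{j-1}\otimes\Theta$ under multiplication. Sorting monomials by support,
write $g=\sum_{\rho\in D}x_\rho g_\rho$, with
$g_\rho\in k[x_v:v\in\rho]\otimes\Theta$ of polynomial degree $j-1-|\rho|$.

Let $\rho$ have the least size among the faces with $g_\rho\neq0$, and let a bar
denote setting the variables outside $\rho$ equal to zero. Write
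$g_\rho=\sum_a g_a\otimes\theta_a$. The part of $f$ with support exactly $\rho$ is
$x_\rho\sum_ag_a\bar\theta_a$. Since $|\rho|<j$, we get $\sum_ag_a\bar\theta_a=0$.

Suppose $|\rho|<j-1$, so that the $g_a$ have positive degree. By
Remark~\ref{rem!standard}, $\Theta$ has a basis whose barred elements are the
variables $x_v$, $v\in\rho$, followed by zeros. It follows that $g_\rho$ is a
combination, with coefficients in $k[x_v:v\in\rho]$, of Koszul relations
$\bar\theta\otimes\theta'-\bar\theta'\otimes\theta$. Subtract from $g$ the product of
$x_\rho$ and the same combination of the elements
$\theta\otimes\theta'-\theta'\otimes\theta$. This leaves $f$ unchanged, removes
$g_\rho$, and alters otherwise only components with $|\rho|+1$ vertices.

After finitely many steps only faces with $j-1$ vertices remain. For each of them
$g_\rho=1\otimes\theta$, and $\bar\theta=0$ by the second paragraph.
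\end{proof}

\section{A general proposition about specialization}

Here we prove the result used in Subsection~\ref{subs!exact}. We perturb a linear
map of maximal rank in a family, a classical device which is also used in \cite{A}.
Recall that $K=\FF_p(T_1,\dots,T_m)$.

\begin{proposition} \label{prop!specialization}
Let $g_1,\dots,g_h\in\FF_p[T]$ be linearly independent over $K^p$. Let $k_0\subset k$
be infinite fields of characteristic $p$ with $[k:k_0]\geq h$. Then there is
$t\in k^m$ with distinct entries such that $g_1(t),\dots,g_h(t)$ are linearly
independent over $k_0$.
\end{proposition}

\begin{proof}
For a multi-index $\alpha$, let $\nabla^\alpha$ be the corresponding iterated partial
derivative with respect to $T$. Write $g_a=\sum_\beta g_{a,\beta}T^\beta$, with
$\beta\in\{0,\dots,p-1\}^m$ and $g_{a,\beta}\in K^p$. By hypothesis the matrix
$(g_{a,\beta})$ has rank $h$. For $\alpha,\beta\in\{0,\dots,p-1\}^m$, the matrix
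$(\nabla^\alpha T^\beta)$ is triangular with nonzero diagonal. Derivatives are
$K^p$-linear, so the matrix $J=(\nabla^\alpha g_a)$, with $\alpha$ in the same range,
has rank $h$. Hence the set $\Omega$ of $t\in k^m$ with distinct entries and
$\operatorname{rank}J(t)=h$ is nonempty and Zariski open.

For $t\in k^m$ put
\[
    N(t)=\Big\{\lambda\in k_0^h\;:\;\sum_a\lambda_ag_a(t)=0\Big\}.
\]
Let $\Omega_0$ be the set of points of $\Omega$ where $\dim_{k_0}N(t)$ takes its
least value on $\Omega$. Suppose that this value is positive. We will show that, for
every $\alpha$,
\begin{equation} \label{eqn!claim}
    \sum_a\lambda_a\,(\nabla^\alpha g_a)(t)=0\qquad
    \text{for all }t\in\Omega_0\text{ and }\lambda\in N(t).
\end{equation}
This contradicts $\operatorname{rank}J(t)=h$, and so proves the proposition.

Fix $t\in\Omega_0$, $\lambda\in N(t)$, an index $v$ and $\xi\in k$. Put
$t(\varepsilon)=t+\varepsilon\xi\mathbf{e}_v$, where $\mathbf{e}_v$ is the $v$-th unit
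vector. The coefficients of the polynomials $g_a(t(\varepsilon))\in k[\varepsilon]$
span a finite dimensional $k_0$-subspace of $k$. Expanding in a basis of it, we get a
matrix $M(\varepsilon)$ over $k_0[\varepsilon]$ whose kernel at each
$\varepsilon_0\in k_0$ is $N(t(\varepsilon_0))$. For all but finitely many
$\varepsilon_0\in k_0$, the point $t(\varepsilon_0)$ lies in $\Omega$ and
$M(\varepsilon_0)$ has the generic rank. Since $t\in\Omega_0$, it follows that $M(0)$
has the generic rank too, and that these points $t(\varepsilon_0)$ lie in $\Omega_0$.
By the Smith normal form of $M(\varepsilon)$, there is then a polynomial vector
\[
    \lambda(\varepsilon)=\lambda+\lambda'\varepsilon+\dots\in k_0[\varepsilon]^h
    \qquad\text{with}\qquad M(\varepsilon)\lambda(\varepsilon)=0.
\]

Assume that~(\ref{eqn!claim}) holds for some $\alpha$. The polynomial
$\sum_a\lambda_a(\varepsilon)(\nabla^\alpha g_a)(t(\varepsilon))$ then has infinitely
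many roots, so it is zero. Its linear coefficient gives
\begin{equation} \label{eqn!linear}
   \sum_a\lambda'_a\,(\nabla^\alpha g_a)(t)
     +\xi\sum_a\lambda_a\,(\nabla^{\alpha+\mathbf{e}_v}g_a)(t)=0.
\end{equation}

For $\alpha=0$, statement~(\ref{eqn!claim}) holds by definition. Put
$S=\sum_a\lambda_a(\nabla^{\mathbf{e}_v}g_a)(t)$, which does not depend on $\xi$.
By~(\ref{eqn!linear}), $\xi S$ lies in the $k_0$-span of $g_1(t),\dots,g_h(t)$ for
every $\xi\in k$. That span has dimension less than $h\leq[k:k_0]$, so it is not all
of $k$. Hence $S=0$, and~(\ref{eqn!linear}) for $\alpha=0$ now says that
$\lambda'\in N(t)$.

Finally, let~(\ref{eqn!claim}) hold for an arbitrary $\alpha$, and take $\xi=1$. Since
$\lambda'\in N(t)$, the first sum in~(\ref{eqn!linear}) vanishes, and therefore so does
the second. Thus~(\ref{eqn!claim}) holds for $\alpha+\mathbf{e}_v$, and by induction
for all multi-indices.
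\end{proof}

\section{A question about perfect fields} \label{sec!question}

Let $k$ be an infinite perfect field of characteristic $2$. By
Theorem~\ref{thm!absolute}, every sphere is anisotropic over $k$ in degree $i$ when
$4i\leq d+1$. When $d/3<i\leq d/2$, the boundary of a cyclic polytope with
$m\geq d+2$ vertices has $h_i>h_{2i}$, so by Theorem~\ref{thm!third} it is not. These
two statements cover all degrees for $d\in\{2,3,4,5,7,8,11\}$. In general we have
not been able to close the gap between them.

\begin{question}
Let $3i\leq d\leq4i-2$. Is every simplicial sphere of dimension $d-1$ anisotropic in
degree $i$ over $\overline\FF_2$?
\end{question}

In this range Theorem~\ref{thm!third} shows that adjoining $i$ variables is enough,
whatever the number of vertices. The first undecided case is $d=6$, $i=2$. By
Propositions~\ref{prop!model} and~\ref{prop!frobenius}, it would be settled
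affirmatively if, for $t=T$, no nonzero chain in $C_4$ were killed by all of
$\partial_0$, $\partial_2$, $\partial_4$ and $\partial_1\partial_3$.

\begin{remark}
For odd $d$, Theorem~\ref{thm!exact} is an exact criterion for the form $\ell u^2$.
For the weaker condition $u^2\neq0$, Theorem~\ref{thm!third} gives the order of growth
in the worst case, but not the exact threshold for each individual sphere.
\end{remark}

\end{document}
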